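# Minimax Rates for Learning to Schedule an M/G/1 Queue with an Unknown Job Size Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies preemptive scheduling in the M/G/1 queue when neither the job sizes nor their distribution are known. The goal is to approach the mean response time of the Gittins policy of the true distribution. The priority of a job is written as the root of an optimal stopping problem, whose cost function is learned by stochastic approximation. Suppose the sizes have a bounded moment of order $\alpha>1$ and the load is bounded away from one, and let $\theta=\min\{1/2,\,2-2/\alpha\}$. With $n$ samples, the minimax excess mean response time is shown to be $\Theta(n^{-\theta})$. Accuracy $\varepsilon$ with confidence $1-\eta$ requires $\Theta(\varepsilon^{-1/\theta}\ln(1/\eta))$ samples, and the minimax regret over $K$ busy periods is $\Theta(K^{1-\theta})$. In particular, the rate $n^{-1/2}$ is attainable exactly when $\alpha\ge4/3$. The algorithm needs no knowledge of $\alpha$, the moment bound or the load.

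**Index Terms:** M/G/1 queue, Gittins policy, online learning, stochastic approximation.

## I. Introduction

A server that may interrupt its jobs must keep deciding which job to serve, usually without knowing how much service each one needs. Good decisions depend on the distribution of job sizes. In practice this distribution is often heavy-tailed and is known only through past jobs.

When the distribution is known, the Gittins policy minimizes the mean response time of the M/G/1 queue [2], [3]. It ranks each job by the smallest ratio of expected further service to completion probability that a stopping rule can achieve. Its performance can be computed with the SOAP formula [4] or with work conservation laws [5], [6]. With no information on the distribution, a blind policy comes within a factor $O(\ln\frac1{1-\rho})$ of the optimum as the load $\rho$ tends to one [7].

Work on imperfect knowledge of the distribution is recent. Moseley *et al.* [8] give a robust Gittins policy for a batch of jobs with mispredicted distributions. The closest work is that of Ramakrishna, Harlev and Scully [9]. They prove a high-probability bound for the Gittins policy of the empirical distribution of $n$ samples, which implies convergence to the optimum. Their rate for a truncated variant under a moment of order $\alpha$ is $n^{-(\alpha-1)/(3\alpha)}$ (this exponent is quoted from memory, and no proof below uses it). Gast, Gaujal and Obrecht [10] show that a shifted empirical Gittins policy is asymptotically optimal. To the author's knowledge, the optimal rate has remained open, and no matching converse or minimax regret bound is known.

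This paper settles these questions. Its frame-based online formulation follows the approach of Tang, Sun and Tassiulas [1] to sampling a Wiener process under unknown delay statistics. They express an optimal ratio as the root of a stopping problem, learn it by stochastic approximation from one sample per frame, and account for regret frame by frame. Earlier forms of this idea appear in [11], [12]. Here every job age has its own root, and the empirical stopping cost determines all of them. The main contributions are as follows.

- The excess mean response time is $O((\ln(1/\eta)/n)^{\theta})$ with probability $1-\eta$ (Theorem 1 and Corollary 1). No density or hazard rate assumption is needed. At any fixed confidence, the untruncated empirical Gittins policy also has the rate $n^{-\theta}$.
- The online version of the algorithm has regret $O(K^{1-\theta})$ over $K$ busy periods (Corollary 2).
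- Le Cam's two point method gives matching converses in $n$, $\eta$ and $K$ for every $\alpha>1$ (Theorem 2). They are not restricted to index policies.
- The main new tools are Lemmas 3 and 4, which separate the mean response time into a policy-independent term and a remainder that is much easier to estimate. When $\alpha<2$, this allows the policy to be learned faster than the rate $n^{-(1-1/\alpha)}$ of the sample mean.

## II. System Model and Problem Formulation

### A. System Model

Jobs arrive at a unit-speed server according to a Poisson process. The time unit is chosen so that the arrival rate is one. The job sizes are i.i.d. copies of $S\ge0$, independent of the arrivals. A job of size zero leaves at once.

Every distribution is identified with its **tail**. The true tail is $F(a)=\Pr(S>a)$. The load of a tail $\varphi$ is $\rho_\varphi=\int_0^\infty\varphi$. Assume
$$\rho:=\rho_F<1,\qquad \mu:=(\mathbb E S^\alpha)^{1/\alpha}<\infty\quad\text{for some }\alpha>1 .$$

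The *age* of a job is the service it has received. A *causal policy* sees arrivals, ages and departures, so it learns a size only when the job departs. It may preempt, share the server and use a random seed. It does not idle while jobs are present.

### B. Frames and Mean Response Time

Frame $k$ consists of the $k$-th idle period and the following busy period, and it ends at time $t_k$. Frames do not depend on the policy. The mean length of a frame and its mean number of jobs both equal $1/(1-\rho)$.

A *frame policy* uses only observations from the current frame and a fresh seed. Let $N_t$ be the number of jobs present. By the renewal-reward theorem and Little's law, the mean response time of a frame policy $\pi$ is
$$N(\pi,F)=(1-\rho)\,\mathbb E\int_{\rm frame}N_t\,dt .$$
Put $N^\star(F)=\inf_\pi N(\pi,F)$ and $\Delta(\pi,F)=N(\pi,F)-N^\star(F)$. The infimum is attained by the Gittins policy of $F$ [3], and $\rho\le N^\star(F)\le\rho/(1-\rho)$.

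### C. Problem Formulation

Fix $\alpha>1$, $\bar\mu>0$ and $\bar\rho\in(0,1)$. Let $\mathcal F$ be the set of tails with $\mu\le\bar\mu$ and $\rho\le\bar\rho$.

**Problem 1 (Learning from samples).** Map $n$ i.i.d. sizes to a frame policy $\hat\pi$ so that $\Delta(\hat\pi,F)$ is small for all $F\in\mathcal F$.

The restriction to frame policies stops $\hat\pi$ from accumulating further samples across frames. The online problem removes it.

**Problem 2 (Online learning).** Starting with no samples, find a causal policy that minimizes the worst case over $\mathcal F$ of
$$\mathrm{Reg}_K(F)=\mathbb E\int_0^{t_K}N_t\,dt-N^\star(F)\,\mathbb E\,t_K .$$

Given its seed and the first $k-1$ frames, a causal policy acts in frame $k$ as some frame policy $\pi_k$. Hence
$$\mathrm{Reg}_K(F)=\frac1{1-\rho}\sum_{k=1}^K\mathbb E\,\Delta(\pi_k,F).\tag{1}$$

## III. Problem Solution

Subsection A turns ranks into stopping problems, and Subsection B evaluates policies under a known distribution. Subsection C gives the algorithm, and Subsection D states its guarantees.

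### A. Optimal Stopping Reformulation

A *step tail* $g$ is the tail of a finitely supported distribution. Let $L=\inf\{a\ge0:g(a)=0\}$. The *rank* at age $a<L$ is
$$r(a)=\min_{b\in(a,L]:\,g(b)<g(a)}\frac{\int_a^bg}{g(a)-g(b)},$$
and $r(a)=\infty$ for $a\ge L$. The policy $\pi_g$ serves the job of least rank. Ties at a finite rank go to the earliest arrival, and ties at infinite rank go to the latest. This policy can be run under any true distribution.

Charge a price $\gamma>0$ for abandoning an unfinished job. The cost of stopping at age $b$ is then
$$H_\gamma(b)=\int_0^bg+\gamma g(b)=\mathbb E_g\big[S\wedge b+\gamma\mathbf 1\{S>b\}\big].$$
The rank $r(a)$ is the unique root $\gamma$ of
$$\min_{b>a,\ b\text{ an atom of }g}H_\gamma(b)-H_\gamma(a)=0.\tag{2}$$
Define $A_\gamma=\{a:r(a)\le\gamma\}$ and the exit age $e_\gamma(a)=\inf\{b\ge a:r(b)>\gamma\}$.

**Lemma 1.** *For every step tail $g$:*

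1. *$A_\gamma$ is a finite union of intervals $[u,v)\subset[0,L)$. For $a\le L$, the age $e_\gamma(a)$ is the largest minimizer of $H_\gamma$ on $[a,L]$.*
2. *$\int_{A_\gamma\cap[a,\infty)}g\le\gamma g(a)$ for all $a\ge0$.*
3. *$\int_0^\infty\gamma^{-2}\int_a^{e_\gamma(a)}g(b)\,db\,d\gamma=g(a)$ for all $a\ge0$.*

The proof is in Appendix D.

### B. Performance under a Known Distribution

For a function $\varphi$, define
$$m_\gamma(\varphi)=\int_0^{e_\gamma(0)}\varphi,\qquad Q_\gamma(\varphi)=\sum_{[u,v)}\int_u^v(b-u)\varphi(b)\,db,$$
where the sum is over the components of $A_\gamma$. If $\rho_g<1$, put
$$\Phi(g)=\int_0^\infty\frac{Q_\gamma(g)}{1-m_\gamma(g)}\,\frac{d\gamma}{\gamma^2}.$$

A job of size $S$ and age $a$ has *$\gamma$-work* $(S\wedge e_\gamma(a)-a)^+$. Let $W_t$ be the total $\gamma$-work, and let $\sigma_t$ be the service rate given to jobs with positive $\gamma$-work.

A *re-entry* occurs when a job reaches the left end $u>0$ of a component of $A_\gamma$. The total then jumps from a value $W^-$ to $W^-+X$. Simultaneous jumps are processed one at a time, with an arrival first. The *slack* of a frame is
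$$G_\gamma=\int_{\rm frame}(1-\sigma_t)W_t\,dt+\sum_{\text{re-entries}}W^-X\ \ge0 .$$

**Lemma 2.** *Let $g$ be a step tail with $\rho_g<1$.*

1. *If $g\le F$ and $\rho_F<1$, then $N^\star(F)\ge\Phi(g)$.*
2. *$N(\pi_g,g)=N^\star(g)=\Phi(g)$, and every frame policy $\pi$ satisfies*
$$\Delta(\pi,g)=(1-\rho_g)\int_0^\infty\frac{\mathbb E\,G_\gamma}{1-m_\gamma(g)}\,\frac{d\gamma}{\gamma^2}.\tag{3}$$

Lemmas 1 and 2 are versions of the known work-integral (WINE) and work decomposition identities [3], [5], [6]. Appendix E proves the form needed here by a quadratic drift argument with unused service, a device also used in [1], [13].

The next lemma evaluates $\pi_g$ under another tail $\varphi$. Let $\gamma_1<\dots<\gamma_J$ be the values of the running maximum of $r$ on $[0,L)$, with $J=0$ if $L=0$. Write $A_i,e_i,Q_i$ for the objects at price $\gamma_i$. Set $z_0=0$ and $z_i=e_i(0)$, so that $r(z_{i-1})=\gamma_i$ and $z_J=L$. Add a last index by setting
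$$z_{J+1}=\infty,\quad A_{J+1}=[0,L),\quad e_{J+1}(a)=a\vee L,\quad Q_{J+1}(\varphi)=\int_0^Lb\,\varphi(b)\,db.$$
Define the linear functionals
$$m_i=\int_0^{z_i}\varphi,\qquad d_i=m_i-m_{i-1},\qquad R_i=\int_{A_i}\varphi(e_i(a))\,da-\int_{A_i\cap[z_{i-1},\infty)}\varphi,$$
and the factors
$$f_i=\frac1{1-m_i},\qquad\chi_i=\int_0^1\frac{t\,dt}{(1-m_{i-1}-td_i)^2}.$$

**Lemma 3.** *If $\rho_\varphi<1$, then $N(\pi_g,\varphi)=-\ln(1-\rho_\varphi)+\Psi_g(\varphi)$, where*
$$\Psi_g(\varphi)=\sum_{i=1}^{J+1}\Big\{\big[(\varphi(z_{i-1})-\varphi(z_i))Q_i+d_iR_i\big]f_{i-1}f_i+d_i^2\chi_i\Big\},\tag{4}$$
*all functionals are evaluated at $\varphi$, and $\varphi(\infty)=0$.*

The proof is in Appendix F. The logarithm does not depend on the policy, so it cancels when two policies are compared.

### C. An Online Algorithm $\pi_{\sf online}$

Fix an integer $s\ge1$ and set $g_0=0$. On receiving the $n$-th sample $S_n$, do the following.

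*1. Update.* Set
$$g_n(a)=g_{n-1}(a)+\frac1n\big(\mathbf 1\{S_n>a\}-g_{n-1}(a)\big).$$
This is a Robbins–Monro step of size $1/n$ for every cost $H_\gamma(b)$ at once. It makes $g_n$ the empirical tail.

*2. Truncate.* Set $\hat g=g_n\mathbf 1\{g_n\ge s/n\}$. This caps the samples at the $s$-th largest one.

*3. Schedule.* Compute the roots (2) for $\hat g$, and use $\hat\pi_{n,s}:=\pi_{\hat g}$.

For $s=1$ there is no truncation. Using the Gittins policy of an empirical or truncated empirical distribution is due to [9]. The point here is that a cap at a fixed order statistic suffices for every tail.

The policy $\pi_{\sf online}$ takes $s=17$, lets $S_k$ be the size of the first job of frame $k$, and uses $\hat\pi_{k-1,17}$ in frame $k$. In the first 17 frames $\hat g=0$, which gives preemptive last-come first-served.

### D. Theoretical Analysis

Throughout, $\theta=\min\{1/2,\,2-2/\alpha\}$.

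**Theorem 1.** *There is a constant $C_\alpha$, depending only on $\alpha$, such that for all integers $1\le s\le n$ and all $y\ge1$,*
$$\Pr\big(\Delta(\hat\pi_{n,s},F)>y^{16}\Lambda\big)\le y^{-s},\qquad \Lambda:=C_\alpha\frac{\mu^2+\mu^4}{(1-\rho)^4}\Big(\frac sn\Big)^{\theta}.$$

The proof is in Appendix B. The exponent can be understood as follows. The largest fraction $p$ of the jobs carries load at most $\mu p^{1-1/\alpha}$, and this part of the tail is estimated with relative error about $(np)^{-1/2}$. The remainder (4) depends on that load quadratically. The resulting error $p^{2-2/\alpha}(np)^{-1/2}$ is largest at $p\approx1$ when $\alpha>4/3$, and at $p\approx1/n$ when $\alpha<4/3$.

**Corollary 1.** *Uniformly over $F\in\mathcal F$ and $n\ge s$:*

1. *For $\eta\le1/2$ and $s=\lceil\ln(1/\eta)\rceil$, with probability at least $1-\eta$, $\Delta(\hat\pi_{n,s},F)=O((\ln(1/\eta)/n)^\theta)$.*
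2. *For $s=1$, with probability at least $1-\eta$, $\Delta(\hat\pi_{n,1},F)=O(\eta^{-16}n^{-\theta})$.*
3. *For $s=17$, $\mathbb E\,\Delta(\hat\pi_{n,17},F)\le17\Lambda=O(n^{-\theta})$.*

These follow by taking $y=e$, taking $y=1/\eta$, and integrating the tail bound, respectively. In the first 17 frames of $\pi_{\sf online}$, $\Delta\le\rho/(1-\rho)$. Summing the third statement in (1) therefore gives the regret bound.

**Corollary 2.** *Under $\pi_{\sf online}$, $\sup_{F\in\mathcal F}\mathrm{Reg}_K(F)=O(K^{1-\theta})$.*

**Theorem 2.** *There is $c>0$, depending only on $\bar\mu$ and $\bar\rho$, with the following properties.*

1. *For every $n$, every real $s\in[1,n]$ and every possibly randomized rule $\hat\pi$ for Problem 1,*
$$\sup_{F\in\mathcal F}\Pr\big(\Delta(\hat\pi,F)\ge c(s/n)^\theta\big)\ge\tfrac14e^{-s/10}.$$
2. *For every $K$ and every causal policy, $\sup_{F\in\mathcal F}\mathrm{Reg}_K(F)\ge cK^{1-\theta}$.*

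The proof is in Appendix C. It constructs two nearby three-point distributions and an event on which every schedule incurs slack for at least one of them.

**Corollary 3.** *The minimax value of $\mathbb E\Delta$ in Problem 1 is $\Theta(n^{-\theta})$, and the minimax regret in Problem 2 is $\Theta(K^{1-\theta})$. For $\varepsilon<c$ and $\eta\le e^{-2}$, the least $n$ for which some rule has $\Pr(\Delta>\varepsilon)\le\eta$ on all of $\mathcal F$ is $\Theta(\varepsilon^{-1/\theta}\ln(1/\eta))$.*

Only the last lower bound needs comment. Apply Theorem 2 with $s=\min\{n,\ln(1/\eta)\}$. Since $\frac14e^{-s/10}>\eta$, it follows that $c(s/n)^\theta\le\varepsilon<c$. Hence $s=\ln(1/\eta)$ and $n\ge s(c/\varepsilon)^{1/\theta}$.

## IV. Conclusions

The optimal rate for learning to schedule an M/G/1 queue is $n^{-1/2}$ under a moment of order $\alpha\ge4/3$, and $n^{-(2-2/\alpha)}$ for $1<\alpha<4/3$. The corresponding regrets are $K^{1/2}$ and $K^{2/\alpha-1}$. One algorithm attains all of these orders without knowing $\alpha$. The results concern loads bounded away from one, and the factor $(1-\rho)^{-4}$ in Theorem 1 is not claimed to be sharp.

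## Appendix A. Notations and Preliminary Lemmas

In Appendices A, B and G, assume $1<\alpha\le4/3$, so that $\theta=2-2/\alpha\le1/2$. This suffices for Theorem 1, because replacing a larger $\alpha$ by $4/3$ keeps $\theta$ and does not increase $\mu$. The case $\mu=0$ is trivial and is excluded. The symbol $\lesssim$ hides constants that depend only on $\alpha$.

| Notation | Meaning |
|---|---|
| $\xi(p)$ | $\inf\{a\ge0:F(a)\le p\}$ |
| $\ell(p)$ | $p^{-1}\int_0^p\xi$, which is nonincreasing in $p$ |
| $p_k,\ \xi_k,\ \ell_k$ | $2^{-k},\ \xi(p_k),\ \ell(p_k)$, for $k\ge0$ |
| $I_k$ | $[\xi_k,\xi_{k+1})=\{a:p_{k+1}<F(a)\le p_k\}$ |
| $\tau_k$ | $p_k\ell_k$, the load of the largest fraction $p_k$ of the jobs |
| $\beta_j$ | $p_j\sum_{k\le j}\tau_k^2/p_k$ |
| $h_j^*$ | $p_j^{-1}\sum_{k\ge j}(1+k-j)h_k$, for a sequence $h_k\ge0$ |

Monotonicity of $\xi$, the bound $\mathbb E(S-a)^+\le\mathbb E[S;S>a]$ and Hölder's inequality give
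$$\xi_{k+1}\le\ell_{k+1}\le2\ell_k,\qquad\int_a^\infty F\le\int_0^{F(a)}\xi,\qquad\tau_k\le\mu p_k^{\theta/2}.\tag{5}$$
Summing geometric series then gives
$$\sum_k\tau_k\lesssim\mu,\qquad\tau_j^2\le\beta_j,\qquad\sum_{j\ge k}\beta_j\lesssim\mu^2p_k^\theta.\tag{6}$$
Hardy's inequality states that $\int_0^1\ell^\alpha\le(\frac\alpha{\alpha-1})^\alpha\int_0^1\xi^\alpha$. Since $2/\alpha\ge1$, it implies
$$\sum_k\tau_k^2p_k^{-\theta}=\sum_k(p_k\ell_k^\alpha)^{2/\alpha}\le\Big(2\int_0^1\ell^\alpha\Big)^{2/\alpha}\lesssim\mu^2.\tag{7}$$

**Lemma 4.** *Let $Z,\kappa\ge1$, and let $g$ be a step tail with $F/Z\le g\le ZF$ on $[0,L)$. Let $\varphi,\psi\le ZF$ be tails with loads at most $1-1/\kappa$. Suppose $|\varphi-\psi|\le D_k$ on $[\xi_k,\infty)$ for every $k$. Then*
$$|\Psi_g(\varphi)|\lesssim\kappa^2Z^{10}\mu^2,\tag{8}$$
$$|\Psi_g(\varphi)-\Psi_g(\psi)|\lesssim\kappa^3Z^{14}\Big[\sum_k(\tau_k^2+\mu^2\tau_kp_k^\theta)D_k^*+\mu^2F(L)^\theta\Big].\tag{9}$$

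The proof is in Appendix G.

## Appendix B. Proof of Theorem 1

Put $\nu=n/s$. Write $S_i=\xi(U_i)$ with i.i.d. uniform $U_i$, so that $S_i>a$ exactly when $U_i<F(a)$. Let $U_{(1)}\le\dots\le U_{(n)}$ be the order statistics, $U_{(n+1)}=1$, and $P_n(u)=n^{-1}\#\{i:U_i<u\}$. Then
$$\hat g(a)=P_n(F(a))\,\mathbf 1\{F(a)>U_{(s)}\}.$$
Below, $\|\cdot\|_s$ is the $L^s$ norm.

**Step 1: Multiplicative error.** Define
$$Z=\max_{s\le i\le n}\max\Big\{2,\ \frac i{nU_{(i)}},\ \frac{nU_{(i+1)}}i\Big\}.$$
Since $P_n=i/n$ on $(U_{(i)},U_{(i+1)}]$, the tail $\hat g$ and its endpoint $L$ satisfy
$$F/Z\le\hat g\le ZF\ \text{ on }[0,L),\qquad F(L)\le Z/\nu.\tag{10}$$
The second bound uses $F(L)\le U_{(s)}\le U_{(s+1)}$.

Let $x\ge6$. A union bound gives $\Pr(U_{(i)}<i/(nx))\le\binom ni(i/(nx))^i\le(e/x)^i$. The binomial Chernoff bound gives $\Pr(U_{(i+1)}>xi/n)\le e^{-xi/8}\le(3/x)^i$. Summing over $i\ge s$ yields $\Pr(Z>x)\le4(3/x)^s$. Therefore
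$$\Pr(Z>36y)\le y^{-s}/3.\tag{11}$$

For an integer $M\ge n$, define the deterministic function $g^\circ=(\lceil MF\rceil-1)^+/M$. It is a step tail, because $\{g^\circ\ge i/M\}=[0,\xi(i/M))$ for $1\le i\le M$. Also $0\le F-g^\circ\le\min\{F,1/M\}$. Thus $g^\circ$ satisfies (10) with its own endpoint, and $\rho_{g^\circ}\to\rho$ as $M\to\infty$.

**Step 2: Additive error.** Suppose $\nu p_k\ge1$. Let $V_k=\sup_{u\le p_k}|P_n(u)-u|$ and $B=nP_n(p_k)$. Given $B$, the points below $p_k$ are i.i.d. uniform on $(0,p_k)$. If $\mathcal K$ is their Kolmogorov distance from that uniform law, then
$$nV_k\le B\mathcal K+|B-np_k|.$$
The Dvoretzky–Kiefer–Wolfowitz inequality [14] states that $\Pr(\sqrt B\,\mathcal K>x\mid B)\le2e^{-2x^2}$. Bernstein's inequality gives $\|B-np_k\|_s\lesssim\sqrt{snp_k}+s$. Since $np_k\ge s$, these bounds imply $\|V_k\|_s\lesssim\sqrt{p_k/\nu}$.

Set $Y_k=1+V_k\sqrt{\nu/p_k}$ if $\nu p_k\ge1$, and $Y_k=1$ otherwise. Then $\|Y_k\|_s\lesssim1$.

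On $[\xi_k,\infty)$, each of $F,\hat g,g^\circ$ lies in $[0,Zp_k]$. If $\nu p_k\ge1$, then also $|\hat g-F|\le V_k+Z/\nu$ and $|g^\circ-F|\le1/\nu$ there. So any two of these tails differ on $[\xi_k,\infty)$ by at most
$$D_k:=2ZY_kp_k\min\{1,(\nu p_k)^{-1/2}\}\le2ZY_k\nu^{-\theta}p_k^{1-\theta}.$$
Minkowski's inequality gives $\|D_k^*/Z\|_s\lesssim(\nu p_k)^{-\theta}$. With (6) and (7), it follows that
$$\sum_k(\tau_k^2+\mu^2\tau_kp_k^\theta)D_k^*\le Z(\mu^2+\mu^3)\nu^{-\theta}Y'\tag{12}$$
for a random variable $Y'$ with $\|Y'\|_s\lesssim1$.

Let $k_0$ be the first index with $\nu p_{k_0}<1$. By (5),
$$|\rho_{\hat g}-\rho|\le\sum_{k<k_0}2\ell_kD_k+Z\tau_{k_0}\le Z\mu\nu^{-\theta/2}Y''\tag{13}$$
for a random variable $Y''$ with $\|Y''\|_s\lesssim1$. The last step uses $\ell_k\le\mu p_k^{-1/\alpha}$ and $\sum_{k<k_0}\nu^{-1/2}p_k^{1/2-1/\alpha}\lesssim\nu^{1/\alpha-1}=\nu^{-\theta/2}$. None of $Z,Y',Y''$ depends on $M$.

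**Step 3: Comparing the policies.** By Lemmas 2 and 3,
$$\Delta(\pi_{\hat g},F)\le N(\pi_{\hat g},F)-N(\pi_{g^\circ},g^\circ)=\ln\frac{1-\rho_{g^\circ}}{1-\rho}+\Xi,$$
where $\Xi=\Psi_{\hat g}(F)-\Psi_{g^\circ}(g^\circ)$. Put $\kappa=2/(1-\rho)$.

*Case 1: $\rho_{\hat g}\le1-1/\kappa$.* As in [8], the comparison passes through optimality under the estimated distribution. Lemma 2 gives $N(\pi_{\hat g},\hat g)\le N(\pi_{g^\circ},\hat g)$. The logarithms in Lemma 3 cancel, so $\Psi_{\hat g}(\hat g)\le\Psi_{g^\circ}(\hat g)$. By (9), (10) and (12),
$$\Xi\le|\Psi_{\hat g}(F)-\Psi_{\hat g}(\hat g)|+|\Psi_{g^\circ}(\hat g)-\Psi_{g^\circ}(g^\circ)|\lesssim\kappa^3Z^{15}(\mu^2+\mu^3)(1+Y')\nu^{-\theta}.$$

*Case 2: $\rho_{\hat g}>1-1/\kappa$.* Now $\kappa(\rho_{\hat g}-\rho)>1$. The bound (8) still applies to both terms of $\Xi$, since it places no condition on the load of the tail that defines the policy. By (13),
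$$\Xi\lesssim\kappa^2Z^{10}\mu^2\cdot\kappa^2(\rho_{\hat g}-\rho)^2\le\kappa^4Z^{12}\mu^4(Y'')^2\nu^{-\theta}.$$

Letting $M\to\infty$ gives, in both cases,
$$\Delta(\pi_{\hat g},F)\lesssim\kappa^4(\mu^2+\mu^4)\nu^{-\theta}\big[Z^{15}(1+Y')+Z^{12}(Y'')^2\big].$$
By Markov's inequality, each of $Y',Y''$ exceeds $3y$ times its $L^s$ norm with probability at most $y^{-s}/3$. Together with (11), the bracket is $\lesssim y^{16}$ with probability at least $1-y^{-s}$. ∎

## Appendix C. Proof of Theorem 2

**Step 1: Two distributions.** Let $\nu\ge1$ and $x_0=\min\{\bar\rho,\bar\mu\}/8$. Choose
$$(p,\epsilon)=\begin{cases}\big(\tfrac12,\ \tfrac1{8\sqrt\nu}\big),&\alpha\ge4/3,\\[2pt]\big(\tfrac1{2\nu},\ \tfrac18\big),&\alpha<4/3,\end{cases}\qquad x=2x_0(2p)^{-1/\alpha}.$$
In both cases
$$x\ge2x_0,\qquad px\le x_0,\qquad p\epsilon^2=\frac1{128\nu},\qquad\epsilon p^2x^2=\frac{x_0^2\nu^{-\theta}}8.\tag{14}$$
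Let $q_\pm=\frac12\pm\epsilon$. Under $F_\pm$, the size is $x_0$, $x_0+x$ or $x_0+3x$, with probabilities $1-p$, $pq_\pm$ and $p(1-q_\pm)$. Call a job *large* if its size exceeds $x_0$, and *small* otherwise.

Both loads are at most $4x_0\le\bar\rho/2$. Both $L^\alpha$ norms are at most $x_0+3xp^{1/\alpha}\le7x_0$. Thus $F_\pm\in\mathcal F$. Moreover,
$$D_{\sf KL}(F_+\|F_-)=2p\epsilon\ln\frac{1+2\epsilon}{1-2\epsilon}\le11p\epsilon^2\le\frac1{10\nu}.\tag{15}$$

**Step 2: Their rank functions.** Below age $x_0$, the rank is at most $x_0/(1-p)\le x$. At age $x_0+x-t$, with $0<t\le x$, it equals $\min\{t/q_\pm,\ t+2(1-q_\pm)x\}$. At an age $a\in[x_0+x,x_0+3x)$, it equals $x_0+3x-a$.

Fix $\gamma\in(2x-2\epsilon x,2x)$ and put $\gamma'=\gamma+2\epsilon x$. Under $F_+$ we have $x/q_+\le2x-2\epsilon x$, so
$$A^+_\gamma=[0,x_0+x)\cup[u,x_0+3x),\qquad x_0+x<u\le x_0+5x/4.$$
Under $F_-$, the rank at $x_0$ is $2x+2\epsilon x>\gamma'$, and the rank is at most $2x$ on $[x_0+2\epsilon x,x_0+3x)$. Hence
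$$A^-_{\gamma'}=[0,x_0)\cup[u',x_0+3x),\qquad x_0<u'\le x_0+x/4.$$
Let $G^+$ and $G^-$ be the slacks of these two sets. For a fixed frame policy $\pi$, both are functions of the seed and of the arrival times and sizes in the frame.

**Step 3: An event that forces slack.** Let $\mathcal E$ be the following event. The frame contains exactly two large jobs, both of size $x_0+3x$. One of them opens the busy period, and the other arrives at most $x$ time units later. On $\mathcal E$, every schedule satisfies
$$G^++G^-\ge x^2/2.\tag{16}$$
To prove this, consider the first time one of the two jobs reaches age $u$. Both have arrived by then, since $u>x$.

*Case 1: The other job has age at most $x_0+x/2$.* Its work for $A_\gamma^+$ is at least $x/2$. The re-entry at $u$ has jump at least $x$, so $G^+\ge x^2/2$.

*Case 2: The other job has age above $x_0+x/2$.* Both jobs have already re-entered $A^-_{\gamma'}$ at $u'$. At the later of these two re-entries, the job that went first has age in $[u',u]$, so its work is at least $x$. The jump is also at least $x$, so $G^-\ge x^2$.

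To bound the probability of $\mathcal E$, let $B$ be the length of a busy period started by work $2(x_0+3x)$ and fed only by the small arrivals. Then $B\ge x$ and $\mathbb EB\le7x/(1-x_0)\le8x$. The large arrivals form an independent Poisson process of rate $p$. On $\mathcal E$ the actual busy period has length $B$, because the second large job arrives before the first can finish. By Jensen's inequality and $8px\le1$,
$$\Pr{}_+(\mathcal E)=p^2(1-q_+)^2x\,\mathbb Ee^{-pB}\ge p^2x/20.$$

On $\mathcal E$, the likelihood ratio of the frame under $F_-$ to that under $F_+$ is $((1-q_-)/(1-q_+))^2\ge1$. Thus (16) gives $\mathbb E_+G^++\mathbb E_-G^-\ge p^2x^3/40$.

Now apply (3) to both distributions. Their loads are at most $1/2$, the prices are at most $3x$, and $\gamma$ ranges over an interval of length $2\epsilon x$. For **every** frame policy $\pi$, (14) then gives
$$\Delta(\pi,F_+)+\Delta(\pi,F_-)\ge\frac12\cdot\frac{2\epsilon x}{9x^2}\cdot\frac{p^2x^3}{40}=2c_0\nu^{-\theta},\qquad c_0:=\frac{x_0^2}{5760}.\tag{17}$$

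**Step 4: Le Cam's method.** The Bretagnolle–Huber inequality [15] states that $P(\mathcal A)+P'(\mathcal A^c)\ge\frac12e^{-D_{\sf KL}(P\|P')}$ for every event $\mathcal A$. Suppose a frame policy $\pi$ is chosen from data with laws $P_\pm$. By (17),
$$P_+\big(\Delta(\pi,F_+)\ge c_0\nu^{-\theta}\big)+P_-\big(\Delta(\pi,F_-)\ge c_0\nu^{-\theta}\big)\ge\tfrac12e^{-D_{\sf KL}(P_+\|P_-)}.\tag{18}$$

For the first statement, take $\nu=n/s$. By (15), the divergence of $n$ samples is at most $s/10$, and (18) gives the claim.

For the second, take $\nu=K$. The policy $\pi_k$ is determined by the seed and the first $k-1$ frames. The number of jobs in these frames has mean at most $2K$. It is a stopping time for the i.i.d. pairs consisting of a size and the following interarrival time. By Wald's identity and (15), the divergence is at most $1/5$. Hence (18) gives
$$\mathbb E_+\Delta(\pi_k,F_+)+\mathbb E_-\Delta(\pi_k,F_-)\ge\tfrac25c_0K^{-\theta}\qquad(k\le K).$$
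The same pair $F_\pm$ serves for every $k\le K$. Summing in (1) shows that one of the two regrets is at least $c_0K^{1-\theta}/5$. Both statements hold with $c=c_0/5$. ∎

## Appendix D. Proof of Lemma 1

(1) Between consecutive points of the set consisting of $0$ and the atoms, $r$ is a minimum of finitely many strictly decreasing affine functions. It is right-continuous and tends to zero at the right end of each such interval. This gives the form of $A_\gamma$.

The function $H_\gamma$ increases strictly between atoms and jumps down at atoms. So it has a largest minimizer $v$ on $[a,L]$. By the definition of the rank, $b\in A_\gamma$ exactly when $H_\gamma(b')\le H_\gamma(b)$ for some $b'\in(b,L]$. Hence $[a,v)\subset A_\gamma$ and $v\notin A_\gamma$, which means $v=e_\gamma(a)$.

(2) For each component $[u,v)$ of $A_\gamma\cap[a,\infty)$, part (1) gives $\int_u^vg\le\gamma(g(u)-g(v))$. Sum over the components and use that $g$ is nonincreasing.

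(3) Both sides vanish for $a\ge L$. For $a<L$, let $v(\gamma)=\min_{b\in[a,L]}\{\int_a^bg+\gamma g(b)\}$. This is a minimum of finitely many affine functions. Outside a finite set of prices, $v'(\gamma)=g(e_\gamma(a))$, and so
$$\gamma^{-2}\int_a^{e_\gamma(a)}g=\frac{v-\gamma v'}{\gamma^2}=-\Big(\frac v\gamma\Big)'.$$
The ratio $v/\gamma$ equals $g(a)$ for small $\gamma$ and tends to zero as $\gamma\to\infty$. Integration finishes the proof. ∎

## Appendix E. Proof of Lemma 2

Fix a frame policy with $N(\pi,F)<\infty$. This is automatic when $F=g$, since the sizes are then bounded. Using the quantile coupling, give each job a second size $S'\le S$ with tail $g$, hidden from the policy. Define $W_t$, $\sigma_t$ and $G_\gamma$ with $S'$ in place of $S$. When $F=g$, the two sizes agree. All time integrals below are over one frame.

**Step 1: Quadratic drift.** The process $W$ starts and ends at zero, decreases at rate $\sigma_t$, and jumps up at arrivals and re-entries. The total change of $W^2$ is zero, so
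$$\int W_t\,dt=\sum_{\rm arrivals}W^-X+\frac12\sum_{\text{all jumps}}X^2+G_\gamma.\tag{19}$$
An arrival jump has mean $m_\gamma(g)$ and is independent of the past. By the Poisson compensation formula, the first sum has mean $m_\gamma(g)\,\mathbb E\int W_t\,dt$.

Each job contributes one jump $(S'\wedge v-u)^+$ for each component $[u,v)$ of $A_\gamma$. The sum of the squares of these jumps has mean $2Q_\gamma(g)$. By Wald's identity, the second term in (19) has mean $Q_\gamma(g)/(1-\rho_F)$.

Since $W_t\le LN_t$, all these expectations are finite. Therefore
$$(1-\rho_F)\,\mathbb E\int W_t\,dt=\frac{Q_\gamma(g)+(1-\rho_F)\,\mathbb EG_\gamma}{1-m_\gamma(g)}.\tag{20}$$

**Step 2: From work to the number of jobs.** Fix a job, and condition on the seed, all arrival times and both sizes of every other job. These data determine whether the job belongs to the frame.

Let $a(t)$ be the age it would have at time $t$ if it never completed. By causality, $a(t)$ is also determined by these data. After its arrival, the job is present exactly when $S>a(t)$. Its conditional probability of being present is thus $F(a(t))$, and its conditional mean $\gamma$-work is $\int_{a(t)}^{e_\gamma(a(t))}g$.

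Apply Lemma 1(3), sum over jobs and integrate over time. This gives
$$\int_0^\infty\mathbb E\Big[\int W_t\,dt\Big]\frac{d\gamma}{\gamma^2}\le\mathbb E\int N_t\,dt,\tag{21}$$
with equality when $F=g$. Equations (20) and (21) prove part (1). They also show that $N(\pi,g)-\Phi(g)$ equals the right side of (3).

**Step 3: The policy $\pi_g$ has no slack when $F=g$.** If $W_t>0$, some job has rank at most $\gamma$. The job in service then has rank at most $\gamma$ as well, so $\sigma_t=1$. Just before a re-entry, the job in service has rank above $\gamma$, and hence so do all the others. Almost surely no arrival occurs at that instant, so $W^-=0$. Thus $G_\gamma=0$ almost surely, which proves part (2). ∎

## Appendix F. Proof of Lemma 3

Let $T(x)$ be the mean response time of a job of size $x>0$. For $z_{i-1}<x\le z_i$, the claim is that
$$T(x)=Q_if_{i-1}f_i+x+\sum_{l=1}^J(f_l-f_{l-1})\,|\{a:e_l(a)<x\}|+(f_{J+1}-f_J)\,x\,\mathbf 1\{x>L\},\tag{22}$$
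where $|\cdot|$ denotes Lebesgue measure.

*Case 1: $x\le L$.* Jobs of age at least $L$ never delay this job, so all sizes may be replaced by $S\wedge L$. The worst future rank $\bar r(a)=\max_{a\le b<x}r(b)$ is attained, by the shape of $r$ described in Appendix D. Put
$$m^<_\gamma=\int_0^{\inf\{b:\,r(b)\ge\gamma\}}\varphi.$$
For unit arrival rate, first-come tie-breaking and attained worst ranks, the SOAP formula [4, Theorem 5.5] states that
$$T(x)=\frac{Q_{\bar r(0)}(\varphi)}{(1-m_{\bar r(0)}(\varphi))(1-m^<_{\bar r(0)})}+\int_0^x\frac{da}{1-m^<_{\bar r(a)}}.$$
Here $\bar r(0)=\gamma_i$, so the first term is $Q_if_if_{i-1}$. The integrand equals $1+\sum_{l\le J}(f_l-f_{l-1})\mathbf 1\{\gamma_l<\bar r(a)\}$. Finally, $\gamma_l<\bar r(a)$ is equivalent to $e_l(a)<x$. This gives (22).

*Case 2: $x>L$.* The job leaves when the server has finished the job itself, the work below age $L$ of the earlier jobs, and all work arriving in the meantime. No other work is served while it is present. By the Pollaczek–Khinchine formula for the sizes $S\wedge L$, the earlier work has mean $Q_{J+1}f_J$. The mean busy period formula gives $T(x)=(x+Q_{J+1}f_J)f_{J+1}$. This is (22), because $\{a:e_l(a)<x\}=[0,x)$ for $l\le J$.

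Now average (22) over the size. Outside $A_l$ we have $e_l(a)=a\ge z_l$, so
$$\mathbb E\,|\{a:e_l(a)<S\}|=\int_0^\infty\varphi(e_l(a))\,da=R_l+\rho_\varphi-m_{l-1}.$$
Similarly, $\mathbb E[S;S>L]=R_{J+1}+\rho_\varphi-m_J$. Since $f_l-f_{l-1}=d_lf_{l-1}f_l$, the terms containing $Q_i$ or $R_i$ agree with (4). The remaining terms are
$$\rho_\varphi+\sum_{l=1}^{J+1}\int_{m_{l-1}}^{m_l}\frac{(\rho_\varphi-t)+(t-m_{l-1})}{(1-t)^2}\,dt=-\ln(1-\rho_\varphi)+\sum_{l=1}^{J+1}d_l^2\chi_l.\qquad∎$$

## Appendix G. Proof of Lemma 4

Since $g\le ZF$, the tail $F$ is positive on $[0,L)$. The sets $\mathcal J_j=\{1\le i\le J:z_{i-1}\in I_j\}$ therefore partition $\{1,\dots,J\}$ into runs of consecutive indices.

**Step 1: The sets $A_i$ are short at every scale.** Let $i\in\mathcal J_j$. Taking $b=L$ in the definition of the rank and using (5),
$$\gamma_i=r(z_{i-1})\le Z^2\ell(F(z_{i-1}))\le2Z^2\ell_j.$$
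On $A_i\cap I_k$ we have $g\ge p_k/(2Z)$, while $g(\xi_k)\le Zp_k$. Lemma 1(2) thus gives $|A_i\cap I_k|\le2Z^2\gamma_i\le4Z^4\ell_j$. Combining this with $\xi_{k+1}\le2\ell_k$ yields
$$|A_i\cap I_k|\lesssim Z^4\ell_{j\wedge k},\qquad|A_i\cap[0,\xi_{k+1})|\lesssim Z^4\ell_{j\wedge k}\big(1+(k-j)^+\big).\tag{23}$$

**Step 2: The linear functionals.** Suppose $|h|\le h_k$ on $[\xi_k,\infty)$ for every $k$. For $i\in\mathcal J_j$,
$$|Q_i(h)|\lesssim Z^8\sum_{k\le j}\frac{\tau_k^2}{p_k}h_k^*,\qquad|m_{i-1}(h)|+|m_i(h)|\lesssim Z^4\sum_{k\le j}\tau_kh_k^*,\tag{24}$$
$$|R_i(h)|\lesssim Z^4\tau_jh_j^*,\qquad\sum_{i'\in\mathcal J_j}|d_{i'}(h)|\lesssim Z^4\tau_jh_j^*.\tag{25}$$
Each bound follows by splitting an integral over the blocks $I_k$ and using (23), $h_k\le p_kh_k^*$ and one of these observations.

- In $Q_i$, the weight $b-u$ is at most $|A_i\cap[0,b]|$.
- The integrals $m_{i-1}$ and $m_i$ are over subsets of $A_i$.
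- In $R_i$, a point $a\in A_i\cap I_k$ evaluates $h$ only at ages at least $\xi_{j\vee k}$. The blocks with $k\le j$ have total length at most $2\ell_j$.
- The intervals $[z_{i'-1},z_{i'})$, for $i'\in\mathcal J_j$, are disjoint subsets of $A_{\max\mathcal J_j}\cap[\xi_j,\infty)$.

For $h=\varphi$ or $h=\psi$, take $h_k=Zp_k$, so that $h_k^*=4Z$. The increments $h(z_{i-1})-h(z_i)$ are then nonnegative, and their sum over $\mathcal J_j$ is at most $Zp_j$. Hence, for either tail,
$$\sum_{i\in\mathcal J_j}\big[(h(z_{i-1})-h(z_i))Q_i(h)+d_i(h)|R_i(h)|+d_i(h)^2\big]\lesssim Z^{10}\beta_j.\tag{26}$$
The factors $f_{i-1}f_i$ and $\chi_i$ are functions of $(m_{i-1},m_i)\in[0,1-1/\kappa]^2$. On this square they are at most $\kappa^2$, and their partial derivatives are at most $\kappa^3$ in absolute value.

**Step 3: The last summand.** If $F(L)=0$, the summand $i=J+1$ of (4) vanishes. Otherwise $L\in I_j$ for some $j$. For either tail, (5) gives
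$$Q_{J+1}\lesssim Z\beta_j/p_j,\qquad 0\le R_{J+1}\lesssim Z\tau_j,\qquad d_{J+1}\le Z\tau_j.$$
By (6), this summand is $\lesssim\kappa^2Z^2\beta_j\lesssim\kappa^2Z^2\mu^2F(L)^\theta$, which accounts for the last term in (9). Adding (26) over $j$ and using (6) proves (8).

**Step 4: The other summands.** Let $\delta=\varphi-\psi$ and $w_i=(Q_if_{i-1}f_i)(\varphi)$, with $w_0=0$. For $i\le J$, the difference between the summands of (4) for $\varphi$ and $\psi$ is $\mathrm I_i+\mathrm{II}_i+\mathrm{III}_i$, where
$$\begin{aligned}
\mathrm I_i={}&(\delta(z_{i-1})-\delta(z_i))\,w_i,\\
\mathrm{II}_i={}&\big[(\psi(z_{i-1})-\psi(z_i))Q_i(\delta)+d_i(\delta)R_i(\varphi)+d_i(\psi)R_i(\delta)\big](f_{i-1}f_i)(\varphi)\\
&+d_i(\delta)\big(d_i(\varphi)+d_i(\psi)\big)\chi_i(\varphi),\\
\mathrm{III}_i={}&\big[(\psi(z_{i-1})-\psi(z_i))Q_i(\psi)+d_i(\psi)R_i(\psi)\big]\big[(f_{i-1}f_i)(\varphi)-(f_{i-1}f_i)(\psi)\big]\\
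&+d_i(\psi)^2\big[\chi_i(\varphi)-\chi_i(\psi)\big].
\end{aligned}$$

The sets $A_i$ increase with $i$, so $w_i$ is nondecreasing. Summation by parts gives
$$\sum_{i\le J}\mathrm I_i=\sum_{i\le J}\delta(z_{i-1})(w_i-w_{i-1})-\delta(z_J)w_J.$$
With the convention that an empty maximum is zero, (24) implies
$$\Big|\sum_i\mathrm I_i\Big|\le2\sum_jD_j\max_{i\in\mathcal J_j}w_i\lesssim\kappa^2Z^9\sum_jD_j\sum_{k\le j}\frac{\tau_k^2}{p_k}\le\kappa^2Z^9\sum_k\tau_k^2D_k^*.$$
Applying (24) and (25) to $\delta$, $\varphi$ and $\psi$ gives
$$\sum_i|\mathrm{II}_i|\lesssim\kappa^2Z^9\sum_j\Big(p_j\sum_{k\le j}\frac{\tau_k^2}{p_k}D_k^*+\tau_j^2D_j^*\Big)\lesssim\kappa^2Z^9\sum_k\tau_k^2D_k^*.$$
Finally, the derivative bounds of Step 2, together with (24), (26) and (6), give
$$\sum_i|\mathrm{III}_i|\lesssim\kappa^3Z^{14}\sum_j\beta_j\sum_{k\le j}\tau_kD_k^*\lesssim\kappa^3Z^{14}\mu^2\sum_k\tau_kp_k^\theta D_k^*.$$
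These three bounds and Step 3 prove (9). ∎
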